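\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\then}{\triangleright}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf\Large Monotone Additive Statistics without Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study certainty equivalents of event trees on which no probabilities are given. We assume only that they respect statewise dominance, and that they add up across gambles settled by separate trials, however the trials are interleaved. We show that each of them is a unique average of backward induction evaluations. If the order of trials is irrelevant, the representation reduces to a prior over subjective probabilities and coefficients of absolute risk aversion. This contains both de Finetti's theorem for finitely many outcomes and the characterization of monotone additive statistics by Mu, Pomatto, Strack and Tamuz. When order may matter, the representation yields recursive ambiguity aversion and, in continuous time, news utility with an arbitrary gain-loss function.
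\end{abstract}

\section{Introduction}

What is a gamble worth to someone who has not been told the odds? De Finetti's (1937) answer is that values which respect dominance and add up across all bets must be expectations under a subjective probability. This argument delivers probabilities, but it also forces risk neutrality.

Mu, Pomatto, Strack and Tamuz (2024), henceforth MPST, require additivity only across independent gambles. They show that the monotone additive statistics of bounded random variables are exactly the averages of
\[
K_a(X)=\frac1a\log\mathbb{E}\big[\ee^{aX}\big],\qquad a\in[-\infty,\infty],
\]
the certainty equivalents under constant absolute risk aversion (CARA). Here $K_{-\infty}$, $K_0$ and $K_\infty$ are the minimum, the mean and the maximum. This leaves room for attitudes toward risk, but it takes probabilities as given. They are used to define independence and dominance, and the value of a gamble is assumed to depend only on its distribution.

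In this paper we remove probabilities from the theory. A gamble is an event tree: it prescribes a trial, then another that may depend on the outcome of the first, and so on until a payment is made. Monotonicity says that a gamble which always pays more is worth more. Additivity says that two gambles settled by separate trials are together worth the sum of their values, whichever of them is advanced at each step.

One way to satisfy both axioms is backward induction. Choose, for each kind of trial, a monotone and translation equivariant way of summarizing its outcomes, and fold the tree from the leaves to the root. Call such a choice a \emph{rule} $\rho$, and write $V_\rho(X)$ for the resulting value. Our main result is that every monotone additive statistic has the form
\[
\Phi(X)=\int V_\rho(X)\,\dd\mu(\rho)
\]
for a unique probability measure $\mu$ over rules. The axioms mention neither conditional preferences nor dynamic consistency. Nevertheless, a decision maker who satisfies them acts as an average of dynamically consistent selves, and her choices identify the distribution of these selves.

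\medskip

Our first application is to subjective probability. Suppose that the decision maker does not care which of two trials is run first. Then, apart from limiting cases that a continuity axiom removes, each self assigns probabilities to outcomes, treats trials as independent, and has CARA utility. Hence
\[
\Phi(X)=\int K_a^p(X)\,\dd\mu(a,p),
\]
where $K_a^p$ is computed with the outcome probabilities $p$ (Theorem~\ref{thm:bayes}). Probabilities, a prior over them, and exponential utility are all conclusions. The risk-neutral case is de Finetti's representation of exchangeable beliefs. The case of a single fair coin gives the theorem of MPST.

We then allow order to matter. A concave statistic is a unique average of recursive variational evaluations, and of recursive maxmin evaluations if it is also homogeneous (Theorem~\ref{thm:ambiguity}). In continuous time, when events arrive one at a time, each self responds to changes in her own continuation value through an arbitrary increasing gain-loss function (Theorem~\ref{thm:news}). Loss aversion is thus compatible with monotonicity and with exact invariance to background risk. The exponential form found by MPST comes from combining additivity with indifference to the way uncertainty unfolds.

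\subsection{Related Literature}

The closest work is MPST, which builds on Goovaerts, Kaas, Laeven and Tang (2004). Later papers change the domain or the stochastic order. Fritz, Mu and Tamuz (2019) study heavy tails, Fritz (2024) and Whitmeyer (2026a) study vector payoffs, and Whitmeyer (2026b) studies monotonicity in risk. All of them evaluate probability distributions.

Our proof follows the plan of MPST: a theorem on dominance in large numbers, followed by the Riesz representation theorem. The first step cannot use large deviations, as Aubrun and Nechita (2008) do, because there is no measure. Nor do trees form a commutative semiring, as required by the duality theorems of Strassen (1988) and Fritz (2023) and the barycentric decompositions of Haapasalo (2025). We use instead an adaptive scheduling argument. Its quadratic potential comes from approachability (Blackwell, 1956) and from backpressure control of queues (Tassiulas and Ephremides, 1992; Neely, 2010).

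Recursive evaluation is usually obtained by assuming a form of dynamic consistency, as in Kreps and Porteus (1978), Segal (1990), Kupper and Schachermayer (2009), and Beiglb\"ock, Pesenti and Sylvestre (2026). Bommier, Kochov and Le Grand (2017) show that monotonicity forces stationary recursive preferences to use translation invariant certainty equivalents. We argue in the opposite direction, from additivity to recursion. Our trials are ordered but carry no dates, so a preference for early resolution as such lies outside the model.

De Cooman, Quaeghebeur and Miranda (2009) and Epstein and Seo (2010) extend de Finetti's theorem within models based on sets of priors. Theorem~\ref{thm:bayes} assumes no such structure. The force of requiring two orders of aggregation to agree is known from Acz\'el (1966) and Mongin and Pivato (2015). We use Acz\'el's theorem, and treat separately the aggregators that are not strictly increasing. That loss aversion can survive background risk which resolves at other times is an insight of K\H{o}szegi and Rabin (2009). Our contribution on this point is a characterization.

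\medskip

We state the main result in \S\ref{sec:main}, and apply it in \S\ref{sec:bayes} and \S\ref{sec:order}. We outline its proof in \S\ref{sec:overview}. Complete proofs are in the appendix.

\section{Monotone Additive Statistics on Event Trees}\label{sec:main}

Let $\cE$ be a nonempty set of \emph{sources}, such as coins, urns or experiments. A source $e$ can be tried any number of times, and each trial has an outcome in a nonempty finite set $S_e$.

\emph{Gambles} are defined inductively. Every real number is a gamble. If $X_s$ is a gamble for each $s\in S_e$, then so is $e[X_s]_s$, which runs a trial of $e$ and continues with $X_s$ after outcome $s$. A gamble is thus a finite tree, with sources at its internal nodes and payoffs at its leaves. We write $X+c$ and $tX$ for the gambles obtained by shifting and scaling all payoffs.

We say that $X$ \emph{dominates} $Y$, written $X\ge Y$, in two cases. Either every payoff of $X$ is at least every payoff of $Y$, or $X=e[X_s]_s$ and $Y=e[Y_s]_s$ with $X_s\ge Y_s$ for all $s$. So if both are settled by the same trials, $X$ is sure to pay at least as much as $Y$.

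To hold several gambles on separate trials, one advances an unfinished gamble at each step, and collects the total payoff at the end. The resulting gamble is a \emph{schedule}. Formally, the set $X_1\oplus\dots\oplus X_n$ of schedules is defined inductively. If all the $X_i$ are numbers, its only element is their sum. Otherwise it consists of the gambles $e[Z_s]_s$ such that, for some $i$, $X_i=e[X_{i,s}]_s$ and
\[
Z_s\in X_1\oplus\dots\oplus X_{i,s}\oplus\dots\oplus X_n\quad\text{for all } s\in S_e.
\]
Which gamble is advanced next may depend on earlier outcomes. The schedule that completes $X$ and then plays $Y$ is denoted $X\then Y$. The operation $\then$ is associative.

A \emph{statistic} is a real function $\Phi$ on gambles with $\Phi(c)=c$ for every number $c$. It is
\begin{itemize}
\item \emph{monotone} if $X\ge Y$ implies $\Phi(X)\ge\Phi(Y)$, and
\item \emph{additive} if $\Phi(Z)=\Phi(X)+\Phi(Y)$ for all $X,Y$ and all $Z\in X\oplus Y$.
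\end{itemize}
These requirements are weaker than those of MPST. If the sources are given probabilities and trials are independent, then every schedule of $X$ and $Y$ is distributed as their independent sum. So each statistic studied by MPST induces a monotone additive statistic in our sense.

An \emph{aggregator} on a finite set $S$ is a nondecreasing function $r\colon\R^S\to\R$ with $r(0)=0$ and $r(x+c)=r(x)+c$ for all constants $c$. Expectations, medians and Choquet integrals are examples. A \emph{rule} $\rho=(\rho_e)_{e\in\cE}$ specifies an aggregator on each $S_e$. It evaluates gambles by backward induction:
\[
V_\rho(c)=c,\qquad V_\rho\big(e[X_s]_s\big)=\rho_e\big((V_\rho(X_s))_{s\in S_e}\big).
\]
Aggregators are $1$-Lipschitz in the maximum norm. Hence the set $\cR$ of rules is compact under pointwise convergence, and $V(X)\colon\rho\mapsto V_\rho(X)$ is continuous for each $X$.

\begin{theorem}\label{thm:main}
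A statistic $\Phi$ is monotone and additive if and only if there is a Radon probability measure $\mu$ on $\cR$ such that, for every gamble $X$,
\begin{equation}\label{eq:rep}
\Phi(X)=\int_{\cR}V_\rho(X)\,\dd\mu(\rho).
\end{equation}
The measure $\mu$ is unique.
\end{theorem}

Following MPST, we call $\mu$ the \emph{mixing measure}. We add three remarks.

First, call $\Phi$ \emph{dynamically consistent} if $\Phi(e[X_s]_s)=\Phi(e[\Phi(X_s)]_s)$ always holds. A monotone additive statistic with this property equals $V_\rho$ for $\rho_e(x)=\Phi(e[x_s]_s)$. The theorem therefore says that the monotone additive statistics form a simplex, whose extreme points are exactly the dynamically consistent ones.

Second, additivity has an ordinal meaning. Let $\Phi$ be the certainty equivalent of a preference that ranks sure payoffs in the usual way. Suppose that $X\succeq Y$ if and only if $Z\succeq Z'$, whenever $Z\in X\oplus W$ and $Z'\in Y\oplus W$. This is invariance to a background gamble $W$. It gives $Z\sim Y+\Phi(X)\sim\Phi(X)+\Phi(Y)$ for $Z\in X\oplus Y$, so $\Phi$ is additive. The converse is immediate.

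Third, the theorem fails if additivity is required only when trials are allotted to the two gambles in advance. Take one source with three outcomes, and write a gamble as a function of $n$ trials. Take the median over the first trial, then over the second, and so on. This statistic is monotone, and additive for gambles that depend on disjoint sets of trials. If it satisfied \eqref{eq:rep}, almost every rule would agree with the median on $\{0,1\}^3$. It would then give the value $1$ to the two-trial gamble whose payoffs after the three first outcomes are $(1,1,0)$, $(0,1,1)$ and $(0,0,0)$. But it gives this gamble the value $0$.

\section{Subjective Probability}\label{sec:bayes}

\subsection{Axioms}

A rule need not involve probabilities. They appear once the decision maker is indifferent to the order of trials.

\begin{axiom}[Order Neutrality]\label{ax:order}
For all sources $e,e'$ and all gambles $X_{st}$,
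\[
\Phi\big(e[\,e'[X_{st}]_t\,]_s\big)=\Phi\big(e'[\,e[X_{st}]_s\,]_t\big).
\]
\end{axiom}

When $e=e'$, this says that the first two trials are exchangeable. The next axiom is a continuity condition.

\begin{axiom}[Long Shots]\label{ax:long}
Let $s\ne s'$ be outcomes of $e$ and let $x\in\R$. Let $L_n$ pay $x$ if successive trials of $e$ yield $s'$ once and then $s$ $n$ times, and pay $0$ otherwise. Then $\Phi(L_n)\to0$.
\end{axiom}

\subsection{Representation}

A rule is \emph{Bayesian} if there are $a\in\R$ and probability vectors $p=(p_e)$ such that, for every $e$,
\[
\rho_e(x)=\frac1a\log\sum_{s\in S_e}p_e(s)\,\ee^{ax_s},
\]
read as $p_e\cdot x$ when $a=0$. The coefficient $a$ is common to all sources. Then $V_\rho(X)=K_a^p(X)$ is the CARA certainty equivalent of the payoff when trials are independent with distributions $p_e$.

A rule is \emph{limiting} if there are functions $c_e\colon S_e\to[0,\infty]$ with minimum $0$ such that
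\[
\rho_e(x)=\max_s\,\{x_s-c_e(s)\}\ \text{ for all } e,\qquad\text{or}\qquad
\rho_e(x)=\min_s\,\{x_s+c_e(s)\}\ \text{ for all } e.
\]
These are the limits of Bayesian rules as $a\to\pm\infty$, with $p_e(s)$ proportional to $\ee^{-|a|c_e(s)}$.

\begin{theorem}\label{thm:bayes}
A monotone additive statistic satisfies Axiom~\ref{ax:order} if and only if every rule in the support of its mixing measure is Bayesian or limiting. If $\cE$ is countable, it satisfies Axioms~\ref{ax:order} and~\ref{ax:long} if and only if
\begin{equation}\label{eq:bayes}
\Phi(X)=\int K_a^p(X)\,\dd\mu(a,p)
\end{equation}
for a (unique) probability measure $\mu$ on Bayesian rules.\footnote{We identify $(a,p)$ with the rule it defines. The rule determines $p$, and it determines $a$ unless every $p_e$ is a point mass.}
\end{theorem}

The decision maker acts as if she were unsure both of the frequencies of outcomes and of her risk aversion. The two may be correlated under $\mu$. When $a$ is a fixed negative number, \eqref{eq:bayes} is the average robust control criterion of Lanzani (2025), with linear utility.

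\subsection{The Theorems of de Finetti and MPST}

Let there be one source, let $P$ be an exchangeable probability on its outcome sequences, and let $\Phi$ be the expected payoff under $P$. This statistic is monotone and order neutral. It is also additive. Indeed, the leaves of any schedule of $X$ and $Y$ correspond to pairs of leaves of $X$ and $Y$, and the probability of a leaf depends only on its outcome counts. So the expected payoff from $X$ is the same as in $X\then Y$, and that from $Y$ is the same as in $Y\then X$. The event in Axiom~\ref{ax:long} has probability at most $1/(n+1)$, so \eqref{eq:bayes} holds. Letting $t\to0$ in $\Phi(X)=\Phi(tX)/t$ gives $\Phi(X)=\int K_0^p(X)\,\dd\mu$. Thus $P$ is a mixture of i.i.d.\ distributions, which is de Finetti's theorem.

Next let $\Psi$ be a monotone additive statistic of bounded random variables, in the sense of MPST. Let the only source be a fair coin, and let $\Phi(X)$ be $\Psi$ applied to the payoff of $X$. Theorem~\ref{thm:bayes} applies. Moreover $\Phi(e[X,Y])=\Phi(e[Y,X])$, so every rule in the support is symmetric (Lemma~\ref{lem:local} in the appendix). The symmetric Bayesian and limiting rules are the $K_a$ with $a\in[-\infty,\infty]$. Hence $\Psi=\int K_a\,\dd\mu(a)$, for a unique $\mu$, on finitely supported distributions with dyadic probabilities. For any other bounded random variable, bound its quantile function by its infimum and supremum on dyadic intervals. Each $K_a$ converges along both approximations, so monotonicity and dominated convergence extend the formula. This is the main theorem of MPST.

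\section{Ambiguity Aversion and Loss Aversion}\label{sec:order}

\subsection{Ambiguity Aversion}

If $X$ and $Y$ have the same tree, let $\frac12X+\frac12Y$ be their leafwise average. A statistic is \emph{concave} if $\Phi(\frac12X+\frac12Y)\ge\frac12\Phi(X)+\frac12\Phi(Y)$ for all such pairs. This is the usual preference for hedging. A statistic is \emph{homogeneous} if $\Phi(tX)=t\Phi(X)$ for $t>0$.

\begin{theorem}\label{thm:ambiguity}
A monotone additive statistic is concave if and only if every rule in the support of its mixing measure has the form
\[
\rho_e(x)=\min_{p\in\Delta(S_e)}\{p\cdot x+c_e(p)\},
\]
with each $c_e\colon\Delta(S_e)\to[0,\infty]$ convex, lower semicontinuous and of minimum $0$. It is concave and homogeneous if and only if every rule in the support has the form $\rho_e(x)=\min_{p\in P_e}p\cdot x$, with each $P_e\subseteq\Delta(S_e)$ nonempty, closed and convex.
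\end{theorem}

The first rules are dynamic variational evaluations (Maccheroni, Marinacci and Rustichini, 2006). The second are the IID multiple-priors evaluations of Epstein and Schneider (2003). In those papers the recursive structure comes from an axiom of dynamic consistency. Here it comes from invariance to background gambles.

\subsection{News in Continuous Time}

Fix a countable set of \emph{alarms}, each of which can ring once during a trial. One may think of a default, an accident or a discovery. The sources are now the pairs $(I,\tau)$, where $I$ is a finite set of alarms and $\tau>0$. A trial watches the alarms in $I$ for $\tau$ units of time, and its outcome is the set $A\subseteq I$ of those that rang. For sure payoffs $x=(x_A)$ we write $\Phi_{I,\tau}(x)=\Phi((I,\tau)[x_A]_A)$. No arrival rates are given.

\begin{axiom}[Splitting]\label{ax:split}
$\Phi\big((I,\sigma+\tau)[X_A]_A\big)=\Phi\big((I,\sigma)[\,(I\setminus A,\tau)[X_{A\cup B}]_B\,]_A\big)$.
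\end{axiom}

\begin{axiom}[Simultaneous Additivity]\label{ax:simul}
If $I$ and $J$ are disjoint, then
\[
\Phi\big((I\cup J,\tau)[X_A\then Y_B]_{A\cup B}\big)=\Phi\big((I,\tau)[X_A]_A\big)+\Phi\big((J,\tau)[Y_B]_B\big).
\]
\end{axiom}

\begin{axiom}[Rare Events]\label{ax:rare}
As $\tau\to0$, $\Phi_{I,\tau}(x)=x_\emptyset+O(\tau)$. If $x_\emptyset=x'_\emptyset$ and $x_{\{i\}}>x'_{\{i\}}$ for all $i\in I$, then $\Phi_{I,\tau}(x)\ge\Phi_{I,\tau}(x')-o(\tau)$.
\end{axiom}

The first axiom equates two descriptions of the same wait. The second extends additivity to gambles that run side by side. The third restates the Poisson postulates in terms of values: over a short interval, one event matters little and two are negligible.

A \emph{gain-loss function} is a nondecreasing $u\colon\R\to\R$ with $u(0)=0$. Write $u[y]$ for the interval $[u(y-),u(y+)]$. Given a gain-loss function $u_i$ for each alarm, and payoffs $(x_A)_{A\subseteq I}$, consider the system
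\begin{equation}\label{eq:ode}
v_A(0)=x_A,\qquad v_A'(\tau)\in\sum_{i\in I\setminus A}u_i\big[v_{A\cup\{i\}}(\tau)-v_A(\tau)\big]\quad\text{for a.e.\ }\tau.
\end{equation}
It is an ordinary differential equation when the $u_i$ are continuous, and it always has a unique locally Lipschitz solution (Lemma~\ref{lem:ode}). Here $v_A(\tau)$ is the continuation value when the alarms in $A$ have rung and time $\tau$ remains. The \emph{news rule} of $(u_i)$ is $\rho_{I,\tau}(x)=v_\emptyset(\tau)$.

\begin{theorem}\label{thm:news}
A monotone additive statistic satisfies Axioms~\ref{ax:split}--\ref{ax:rare} if and only if, under its mixing measure $\mu$, almost every rule is a news rule, and $\int|u_i(y)|\,\dd\mu<\infty$ for all $i$ and $y$.\footnote{A news rule determines $u_i$ except at its jumps. We use the version $u_i(y)=\lim_{\tau\to0}\rho_{\{i\},\tau}(0,y)/\tau$, which is measurable in $\rho$. Appendix~\ref{app:news} shows that the limit exists.}
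\end{theorem}

Each possible arrival is weighed by a gain-loss function of the change it would cause in the continuation value. This is a recursive form of the news utility of K\H{o}szegi and Rabin (2009). The choice $u_i(y)=\lambda_i(\ee^{ay}-1)/a$ gives $K_a$ for independent exponential arrival times with rates $\lambda_i$. But any other gain-loss function is allowed.

For example, let $u_i(y)=y$ for gains and $u_i(y)=\kappa y$ for losses, with $\kappa>1$. A bet that wins $g$ if one alarm rings, and loses $\ell$ if another does, is worth
\[
g(1-\ee^{-\tau})-\ell(1-\ee^{-\kappa\tau}).
\]
If $g$ is only slightly larger than $\ell$, the bet is rejected at every scale, and in the presence of every background gamble. Among the statistics of MPST, such first-order risk aversion requires positive weight on the worst possible outcome.

\section{Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

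The main step is a theorem on dominance in large numbers. The \emph{null gamble} $O_e=e[0]_s$ runs a trial of $e$ and pays nothing. An \emph{$n$-fold repetition} of $X$ is a schedule of $n$ copies of $X$ together with finitely many null gambles.

Each $V_\rho$ assigns the value $nV_\rho(X)$ to every $n$-fold repetition of $X$. So a rule with $V_\rho(X)<V_\rho(Y)$ prevents any $n$-fold repetition of $X$ from dominating one of $Y$. Up to ties, nothing else does.

\begin{theorem}\label{thm:large}
Suppose that $V_\rho(X)>V_\rho(Y)$ for every rule $\rho$. Then, for all large enough $n$, some $n$-fold repetition of $X$ dominates some $n$-fold repetition of $Y$.
\end{theorem}

We construct the two repetitions together. Unfinished copies of $X$ and $Y$ wait in queues at the nodes of their trees. Each trial advances at most one copy of $X$ and at most one copy of $Y$. The length of each queue defines a price for its node. We look for a move that raises a potential function whatever the outcome. If there is none, the prices define a rule under which $X$ is barely better than $Y$, contrary to the hypothesis.

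\begin{lemma}\label{lem:profile}
Let $\Phi$ be a monotone additive statistic. If $V_\rho(X)\ge V_\rho(Y)$ for every rule $\rho$, then $\Phi(X)\ge\Phi(Y)$.
\end{lemma}

\begin{proof}
Since $O_e\ge0\ge O_e$, we have $\Phi(O_e)=0$. Additivity extends to schedules of any number of gambles (Lemma~\ref{lem:many}). Applying Theorem~\ref{thm:large} to $X+\eps$ and $Y$ therefore gives $n(\Phi(X)+\eps)\ge n\Phi(Y)$ for some $n\geq1$. Now let $\eps\to0$.
\end{proof}

The Riesz representation theorem then produces $\mu$. For uniqueness, we show that the differences $V(X)-V(Y)$ are dense in $L^2(\nu)$ for every finite Radon measure $\nu$ on $\cR$. This also turns axioms on $\Phi$ into properties of each rule in the support of $\mu$, which is how we prove Theorems~\ref{thm:bayes}--\ref{thm:news}.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
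\item Acz\'el, J. (1966). \emph{Lectures on Functional Equations and Their Applications}. Academic Press.
\item Aubrun, G. and I. Nechita (2008). Catalytic majorization and $\ell_p$ norms. \emph{Communications in Mathematical Physics} 278.
\item Beiglb\"ock, M., S. M. Pesenti and M. Sylvestre (2026). Adapted law invariance and time-consistent dynamic risk measures. arXiv:2607.04392.
\item Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6.
\item Bommier, A., A. Kochov and F. Le Grand (2017). On monotone recursive preferences. \emph{Econometrica} 85.
\item de Cooman, G., E. Quaeghebeur and E. Miranda (2009). Exchangeable lower previsions. \emph{Bernoulli} 15.
\item de Finetti, B. (1937). La pr\'evision: ses lois logiques, ses sources subjectives. \emph{Annales de l'Institut Henri Poincar\'e} 7.
\item Epstein, L. G. and M. Schneider (2003). IID: independently and indistinguishably distributed. \emph{Journal of Economic Theory} 113.
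\item Epstein, L. G. and K. Seo (2010). Symmetry of evidence without evidence of symmetry. \emph{Theoretical Economics} 5.
\item Fritz, T. (2023). Abstract Vergleichsstellens\"atze for preordered semifields and semirings I. \emph{SIAM Journal on Applied Algebra and Geometry} 7.
\item Fritz, T. (2024). Characterizing the asymptotic and catalytic stochastic orders on topological abelian groups. arXiv:2004.13655.
\item Fritz, T., X. Mu and O. Tamuz (2019). Monotone additive statistics on heavy-tailed convolution semigroups. Preprint.
\item Goovaerts, M. J., R. Kaas, R. J. A. Laeven and Q. Tang (2004). A comonotonic image of independence for additive risk measures. \emph{Insurance: Mathematics and Economics} 35.
\item Haapasalo, E. (2025). Barycentric decompositions for extensive monotone divergences. arXiv:2509.18725.
\item K\H{o}szegi, B. and M. Rabin (2009). Reference-dependent consumption plans. \emph{American Economic Review} 99.
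\item Kreps, D. M. and E. L. Porteus (1978). Temporal resolution of uncertainty and dynamic choice theory. \emph{Econometrica} 46.
\item Kupper, M. and W. Schachermayer (2009). Representation results for law invariant time consistent functions. \emph{Mathematics and Financial Economics} 2.
\item Lanzani, G. (2025). Dynamic concern for misspecification. \emph{Econometrica} 93.
\item Maccheroni, F., M. Marinacci and A. Rustichini (2006). Dynamic variational preferences. \emph{Journal of Economic Theory} 128.
\item Mongin, P. and M. Pivato (2015). Ranking multidimensional alternatives and uncertain prospects. \emph{Journal of Economic Theory} 157.
\item Mu, X., L. Pomatto, P. Strack and O. Tamuz (2024). Monotone additive statistics. \emph{Econometrica} 92. arXiv:2102.00618.
\item Neely, M. J. (2010). \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool.
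\item Segal, U. (1990). Two-stage lotteries without the reduction axiom. \emph{Econometrica} 58.
\item Strassen, V. (1988). The asymptotic spectrum of tensors. \emph{Journal f\"ur die reine und angewandte Mathematik} 384.
\item Tassiulas, L. and A. Ephremides (1992). Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Transactions on Automatic Control} 37.
\item Whitmeyer, M. (2026a). Multidimensional risk made easy. arXiv:2607.01229.
\item Whitmeyer, M. (2026b). Two moments for risk-monotone additive statistics. arXiv:2608.10883.
\end{list}}

\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\section{Proof of Theorem~\ref{thm:main}}

The value $V_\rho(X)$ lies between the least and the greatest payoff of $X$, so $V_\rho$ is monotone by induction. For additivity, let $Z=e[Z_s]_s$ with $X=e[X_s]_s$ and $Z_s\in X_s\oplus Y$. By induction on $Z$,
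\[
V_\rho(Z)=\rho_e\big((V_\rho(X_s)+V_\rho(Y))_s\big)=V_\rho(X)+V_\rho(Y).
\]
Both properties are preserved by averaging. It remains to prove the existence and uniqueness of $\mu$.

\subsection{Schedules of Many Gambles}

The order in which two gambles are advanced may depend on the outcomes of a third. The next lemma therefore needs an argument.

\begin{lemma}\label{lem:many}
If $\Phi$ is additive and $Z\in X_1\oplus\dots\oplus X_n$, then $\Phi(Z)=\sum_i\Phi(X_i)$.
\end{lemma}

\begin{proof}
Write $X\approx X'$ if $X\oplus W$ and $X'\oplus W$ have a common element for some $W$. Let $\equiv$ be the transitive closure of $\approx$. By additivity, $X\equiv X'$ implies $\Phi(X)=\Phi(X')$. We use two facts.

(a) $A\then B\approx B\then A$. Indeed, $B\then A\then B$ lies in both $(A\then B)\oplus B$ and $(B\then A)\oplus B$.

(b) If $X_s\equiv X'_s$ for all $s$, then $e[X_s]_s\equiv e[X'_s]_s$. It suffices to treat the case where $X_s=X_s'$ for $s\ne t$, and $X_t\oplus W$ and $X'_t\oplus W$ share an element $Z_t$. Put $Z_s=X_s\then W$ for $s\ne t$. Then $e[Z_s]_s$ lies in both $e[X_s]_s\oplus W$ and $e[X'_s]_s\oplus W$.

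We show that $Z\equiv X_1\then\dots\then X_n$ by induction on $Z$. This is clear if $Z$ is a number. Otherwise let $Z=e[Z_s]_s$ begin by advancing $X_i=e[X_{i,s}]_s$. Put $A=X_1\then\dots\then X_{i-1}$ and $B=X_{i+1}\then\dots\then X_n$, where an empty product is $0$. By induction and (a),
\[
Z_s\equiv A\then X_{i,s}\then B\equiv X_{i,s}\then B\then A.
\]
By (b) and (a), $Z\equiv X_i\then B\then A\equiv A\then X_i\then B$. The lemma now follows from additivity for pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

By compactness, $\delta=\min_\rho\{V_\rho(X)-V_\rho(Y)\}$ is positive. Let $M$ bound the absolute values of the payoffs of $X$ and $Y$, and let $d$ bound their depths. Let $N$ be their total number of internal nodes. Put $\eta=\delta/(6d+2)$. We prove the conclusion for every $n\ge2N(M/\eta)^2$.

\medskip\noindent\emph{Queues and prices.}
We denote nodes of $X$ by $v$ and nodes of $Y$ by $w$, with payoffs $x_v$ and $y_w$ at leaves. We write $z$ for a node of either tree, and $zs$ for its child after outcome $s$. Let $q_z$ be the number of copies currently at $z$. Initially every $q_z$ is $0$. The potential is
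\[
F=\sum_{v\text{ leaf}}q_vx_v-\sum_{w\text{ leaf}}q_wy_w+\sum_{z\text{ internal}}\Big(Mq_z-\frac\eta2q_z^2\Big).
\]
The price $\pi(z)$ of a leaf is its payoff. At internal nodes we set
\[
\pi(v)=M-\eta q_v,\qquad \pi(w)=-M+\eta q_w.
\]
Adding a copy at $v$ changes $F$ by at least $\pi(v)-\eta/2$, and removing one changes it by at least $-\pi(v)-\eta/2$. The same holds at $w$, with $-\pi(w)$ in place of $\pi(v)$.

For an internal node $z$ define the vector $\Delta_z(s)=\pi(zs)-\pi(z)$. We also use a symbol $*$, meaning ``no node,'' with $\Delta_*=0$.

\medskip\noindent\emph{Good moves.}
There are two kinds of moves.
\begin{itemize}
\item A \emph{start} places one new copy at each of the roots $v_0$ and $w_0$. It is \emph{good} if $\pi(v_0)-\pi(w_0)\ge2\eta$.
\item A \emph{trial} selects a source $e$ and a pair $(v,w)$, each entry of which is either $*$ or an occupied internal node with source $e$. It runs one trial of $e$, and advances one copy from each selected node according to the outcome. It is \emph{good} if $\Delta_v(s)-\Delta_w(s)\ge3\eta$ for all $s$.
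\end{itemize}
A good move raises $F$ by at least $\eta$, whatever the outcome.

We claim that a good move always exists. Suppose not. For each $e$, let $A_e$ consist of $0$ and the vectors $\Delta_v$ of all internal nodes of $X$ with source $e$. Define $B_e$ in the same way for $Y$. Then
\begin{equation}\label{eq:nogood}
\min_s\{\alpha(s)-\beta(s)\}<3\eta\qquad\text{for all }\alpha\in A_e,\ \beta\in B_e.
\end{equation}
For occupied nodes and for $*$, this is our supposition. An unoccupied internal node $v$ has price $M$, and no node of $X$ has a higher price. So $\Delta_v\le0$, and the inequality for $v$ follows from the one for $*$. In the same way, $\Delta_w\ge0$ at an unoccupied internal node $w$.

Define
\[
r_e(x)=\max_{\beta\in B_e}\min_s\{x_s-\beta(s)\},\qquad \rho_e=r_e-r_e(0).
\]
Then $\rho$ is a rule. We have $r_e\ge0$ on $B_e$, and $r_e<3\eta$ on $A_e$ by \eqref{eq:nogood}. In particular $0\le r_e(0)<3\eta$. Hence, at all internal nodes with source $e$,
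\[
\rho_e\big((\pi(vs))_s\big)\le\pi(v)+3\eta,\qquad \rho_e\big((\pi(ws))_s\big)\ge\pi(w)-3\eta.
\]
Backward induction gives $V_\rho(X)\le\pi(v_0)+3d\eta$ and $V_\rho(Y)\ge\pi(w_0)-3d\eta$. Since the start is not good, $V_\rho(X)-V_\rho(Y)<(6d+2)\eta=\delta$. This contradiction proves the claim.

\medskip\noindent\emph{The two repetitions.}
Make good moves until $n$ starts have been made. This must happen, since every good trial advances some copy, and at most $2nd$ advances are possible. At that point $F\ge n\eta$. Now finish the remaining copies one by one, on trials that are ignored by the other side. Each of them pays between $-M$ and $M$. So on every path, the total payoff of the copies of $X$ exceeds that of the copies of $Y$ by at least
\[
F-\sum_{z\text{ internal}}\Big(2Mq_z-\frac\eta2q_z^2\Big)\ \ge\ n\eta-\frac{2NM^2}{\eta}\ \ge\ 0.
\]

The procedure defines a finite tree of trials. Give each side enough null gambles to account for the trials it ignores on any path, and run the unused ones at the end. We obtain $n$-fold repetitions of $X$ and of $Y$ that run the same trials until both payoffs are determined. The first therefore dominates the second. \qed

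\subsection{Integral Representation}

Let $G\subseteq C(\cR)$ be the set of differences $V(X)-V(Y)$. Since $V(X\then Y)=V(X)+V(Y)$, it is an additive group, and it contains the constants. Define
\[
L\big(V(X)-V(Y)\big)=\Phi(X)-\Phi(Y).
\]
Lemma~\ref{lem:profile} shows that $L$ is well defined and that $L(g)\le\max g$. It is additive because $\Phi$ is.

Extend $L$ to the rational span of $G$ by $L(g/n)=L(g)/n$. Since $|L(g)|\le\|g\|_\infty$, it extends by continuity to a linear functional on the closed linear span, still bounded above by $\max g$. By the Hahn--Banach theorem it extends to $C(\cR)$ with the same bound. This extension is positive and maps $1$ to $1$. The Riesz representation theorem gives \eqref{eq:rep}.

\subsection{Uniqueness of the Mixing Measure}

\begin{lemma}\label{lem:dense}
For every finite Radon measure $\nu$ on $\cR$, the group $G$ is dense in $L^2(\nu)$.
\end{lemma}

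\begin{proof}
Let $H$ be the closure of $G$, which is a closed subgroup of $L^2(\nu)$.

\emph{$H$ is a linear subspace.} The set $H_0=\{h:\R h\subseteq H\}$ is a closed linear subspace of $H$. For a gamble $X$, the curve $\gamma(t)=V(tX)$ is Lipschitz, with values in a Hilbert space. So it is differentiable almost everywhere, and $V(X)=\int_0^1\gamma'(t)\,\dd t$. At a point of differentiability, for every $\lambda\in\R$,
\[
\lambda\gamma'(t)=\lim_{n\to\infty}\lfloor\lambda n\rfloor\big(\gamma(t+1/n)-\gamma(t)\big)\in H.
\]
Thus $\gamma'(t)\in H_0$, and so $V(X)\in H_0$. It follows that $H=H_0$.

\emph{If $f_s\in H$ for all $s\in S_e$, then $\rho\mapsto\rho_e((f_s(\rho))_s)$ is in $H$.} Finitely many elements of $G$ can be written as $f_s=V(X_s)-V(Y)$ with a common $Y$. For these the function in question is $V(e[X_s]_s)-V(Y)$. The general case follows because aggregators are $1$-Lipschitz.

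\emph{$H$ contains $C(\cR)$.} Let $f\in H$ be continuous. Fix $e$, an outcome $s$ with unit vector $\one_s$, and $\psi\in C_c^\infty(\R^{S_e})$. By the previous two steps, $H$ contains
\[
k_t(\rho)=\int\rho_e\big(x+tf(\rho)\one_s\big)\psi(x)\,\dd x=\int\rho_e(x)\,\psi\big(x-tf(\rho)\one_s\big)\,\dd x.
\]
As $t\to0$, $(k_t-k_0)/t$ converges uniformly to $hf$, where
\[
h(\rho)=-\int\rho_e(x)\,\partial_s\psi(x)\,\dd x.
\]
So $hf\in H$. Starting from $f=1$, we find that $H$ contains the algebra generated by all such functions $h$. These are continuous. They separate rules, because an aggregator vanishes at $0$ and so is determined by its distributional gradient. By the Stone--Weierstrass theorem $H$ contains $C(\cR)$, which is dense in $L^2(\nu)$.
\end{proof}

If $\mu$ and $\mu'$ both represent $\Phi$, they give the same integral to every element of $G$. By Lemma~\ref{lem:dense} with $\nu=\mu+\mu'$, they do so for every continuous function. Hence $\mu=\mu'$, which completes the proof of Theorem~\ref{thm:main}. \qed

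\medskip

The following consequence is used in all the applications.

\begin{lemma}\label{lem:local}
Let $\mu$ be a Radon probability measure on $\cR$. For $x\in\R^m$, let $D_\rho(x)$ be continuous in $\rho$, and Lipschitz in $x$ uniformly in $\rho$. Suppose that $D_\rho(x+c)=D_\rho(x)$ for constants $c$, and that $\sup_xD_\rho(x)\ge0$ for every $\rho$. If
\[
\int D_\rho\big(V_\rho(X_1),\dots,V_\rho(X_m)\big)\,\dd\mu(\rho)\le0
\]
for all gambles $X_1,\dots,X_m$, then $D_\rho\le0$ for every $\rho$ in the support of $\mu$.
\end{lemma}

\begin{proof}
By invariance to constants, $\int D_\rho(f(\rho))\,\dd\mu\le0$ for all $f\in G^m$. By Lemma~\ref{lem:dense} the same holds for all $f\in L^2(\mu)^m$.

Fix $x$ and $\eps>0$. By compactness of $\cR$, there is a finite set $K\ni x$ such that $\max_{y\in K}D_\rho(y)\ge-\eps$ for every $\rho$. This maximum is then at least $D_\rho(x)^+-\eps$. Taking $f(\rho)$ to be a measurable maximizer gives $\int D_\rho(x)^+\,\dd\mu\le\eps$. So the continuous function $D_\rho(x)^+$ has integral zero, and it vanishes on the support.
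\end{proof}

When $D_\rho(0)=0$ and the integrals are all zero, the lemma applies to both $D$ and $-D$. It then shows that $D_\rho=0$ on the support.

\section{Proof of Theorem~\ref{thm:bayes}}

By Lemma~\ref{lem:local}, Axiom~\ref{ax:order} holds if and only if every rule in the support satisfies
\begin{equation}\label{eq:commute}
\rho_e\Big(\big(\rho_{e'}((x_{st})_t)\big)_s\Big)=\rho_{e'}\Big(\big(\rho_e((x_{st})_s)\big)_t\Big)
\end{equation}
for all $e,e'$ and all real matrices $(x_{st})$. Bayesian and limiting rules clearly do. We show that no others do, starting with two outcomes.

\begin{lemma}\label{lem:binary}
Let $b$ be an aggregator on two outcomes such that
\begin{equation}\label{eq:bisym}
b\big(b(x,y),b(z,w)\big)=b\big(b(x,z),b(y,w)\big)\quad\text{for all }x,y,z,w.
\end{equation}
Then $b$ is one of the following:
\begin{enumerate}
\item[(i)] a projection onto one of its arguments;
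\item[(ii)] $\varphi^{-1}(p\varphi(x)+(1-p)\varphi(y))$, where $0<p<1$, and $\varphi(x)=x$ or $\varphi(x)=\ee^{ax}$ with $a\neq0$;
\item[(iii)] $\max\{x-c',y-c\}$ or $\min\{x+c',y+c\}$, with $c$ and $c'$ finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $b$ is strictly increasing in each argument. We use Acz\'el's theorem (1966, \S6.4): a continuous solution of \eqref{eq:bisym} that is strictly increasing in each argument and has $b(x,x)=x$ is of the form $\varphi^{-1}(p\varphi(x)+(1-p)\varphi(y))$, with $0<p<1$ and $\varphi$ continuous and strictly monotone. The generator $\varphi$ is unique up to an affine transformation. Translation equivariance therefore gives $\varphi(x+t)=\alpha(t)\varphi(x)+\beta(t)$. The strictly monotone solutions of this equation are the affine transformations of $x$ and of $\ee^{ax}$ (Acz\'el, 1966, \S3.1.3). This is case (ii).

Otherwise, exchanging the arguments if necessary, $g(y)=b(0,y)$ is not strictly increasing. If $g$ is constant, then $b(x,y)=x+g(y-x)=x$. If not, $g$ has a maximal interval of constancy with positive length and a finite endpoint. Replacing $b$ by $-b(-x,-y)$ if necessary, we may assume that the right endpoint $\beta$ is finite.

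Put $h(y)=g(y+\beta)-g(\beta)$. This function is nondecreasing and $1$-Lipschitz. It vanishes on $[-\delta,0]$ for some $\delta>0$, and it is positive exactly on $(0,\infty)$. So the iterate $h^n$ vanishes on $[-n\delta,0]$, and it too is positive exactly on $(0,\infty)$.

Setting $x=y=0$ in \eqref{eq:bisym} gives $g(b(z,w))=b(g(z),g(w))$. By translation equivariance the same identity holds for $h$, and hence for $h^n$. For fixed $z,w$ and large $n$ we have $h^n(z)=h^n(z^+)$ and $h^n(w)=h^n(w^+)$. Therefore $h^n(b(z,w))=h^n(b(z^+,w^+))$, and so
\begin{equation}\label{eq:plus}
b(z,w)\le0\quad\Longrightarrow\quad b(z^+,w^+)\le0.
\end{equation}

For $y\ge0$, apply \eqref{eq:plus} to $(z,w)=(-g(y),y-g(y))$. This gives $g(y-g(y))=0$. With $c=\sup\{y\ge0:g(y)=0\}\in[0,\infty]$, it follows that $g(y)\ge(y-c)^+$. The reverse inequality holds because $g$ is $1$-Lipschitz. The same argument applies to the first coordinate. So for some $c,c'\in[0,\infty]$,
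\[
b(0,y)=(y-c)^+\quad\text{and}\quad b(x,0)=(x-c')^+\qquad\text{for all }x,y\ge0.
\]
These two formulas determine $b$. If $c=0$ or $c'=0$, then $b=\max\{x-c',y-c\}$, which is case (i) or (iii). If $c=c'=\infty$, then $b=\min\{x,y\}$. In the remaining case we may assume by symmetry that $0<c<\infty$ and $c'>0$. Then
\[
b\big(b(-c,0),b(c,0)\big)=(c-c')^+-c<0=b\big(b(-c,c),b(0,0)\big),
\]
which contradicts \eqref{eq:bisym}.
\end{proof}

Now let $\rho$ satisfy \eqref{eq:commute}. For $A\subseteq S_e$, let $b_{e,A}(x,y)$ be the value of $\rho_e$ at the vector equal to $x$ on $A$ and to $y$ elsewhere. By \eqref{eq:commute}, each $b=b_{e,A}$ satisfies
\begin{equation}\label{eq:brho}
\rho_{e'}\big((b(x_t,y_t))_t\big)=b\big(\rho_{e'}(x),\rho_{e'}(y)\big)\qquad\text{for all }e'\text{ and }x,y\in\R^{S_{e'}}.
\end{equation}
In particular it satisfies \eqref{eq:bisym}. There are three cases.

\emph{Some $b_{e,A}$ is of type (ii).} By \eqref{eq:brho}, each map $\varphi\circ\rho_{e'}\circ\varphi^{-1}$ preserves averages with weights $p$ and $1-p$. Being continuous, it is affine. Its constant term vanishes, because $\rho_{e'}(0)=0$ when $\varphi(x)=x$, and because it is homogeneous when $\varphi(x)=\ee^{ax}$. Its coefficients are nonnegative and sum to one. So $\rho$ is Bayesian.

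\emph{Some $b_{e,A}$ is of type (iii).} By symmetry suppose it is a maximum. Then \eqref{eq:brho} and translation equivariance give $\rho_{e'}(x\vee y)=\rho_{e'}(x)\vee\rho_{e'}(y)$. The set $\{\rho_{e'}\le0\}$ is closed, is closed downward and under $\vee$, and contains $0$. So it equals $\{x\le c_{e'}\}$ for some $c_{e'}\colon S_{e'}\to[0,\infty]$. Hence $\rho_{e'}(x)=\max_s\{x_s-c_{e'}(s)\}$, and $\rho$ is limiting.

\emph{Every $b_{e,A}$ is a projection.} Fix $e$, and call $A$ \emph{decisive} if $b_{e,A}(x,y)=x$. Exactly one of $A$ and its complement is decisive. The value $\rho_e(\one_A)$ is $1$ if $A$ is decisive, and $0$ otherwise. Let $A$ be a minimal decisive set, and suppose it splits into nonempty sets $A_1$ and $A_2$. With $A_3=S_e\setminus A$, none of $A_1,A_2,A_3$ is decisive, and the union of any two is. Let $(x_{st})$ be the indicator of
\[
\big(A_1\times(A_1\cup A_2)\big)\cup\big(A_2\times(A_2\cup A_3)\big).
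\]
With $e'=e$, the left side of \eqref{eq:commute} is $\rho_e(\one_{A_1\cup A_2})=1$, and the right side is $\rho_e(\one_{A_2})=0$. So $A$ must be a singleton $\{s\}$, and monotonicity gives $\rho_e(x)=x_s$. Thus $\rho$ is Bayesian, with each $p_e$ a point mass.

\medskip

This proves the first assertion of the theorem. For the second, note that $V_\rho(L_n)$ has the sign of $x$, and that its absolute value is nonincreasing in $n$. For a Bayesian rule it tends to $0$, because $p_e(s')p_e(s)^n\to0$. So \eqref{eq:bayes} implies Axiom~\ref{ax:long}, by dominated convergence.

Conversely, Axiom~\ref{ax:long} implies that for almost every $\rho$ we have $V_\rho(L_n)\to0$ for all the countably many $(e,s,s',x)$ with $x$ an integer. A limiting rule that is not Bayesian has a source $e$ and outcomes $s\ne s'$ with $c_e(s)=0$ and $c_e(s')<\infty$. If it is of maximum type and $x>c_e(s')$, then $V_\rho(L_n)\ge x-c_e(s')>0$ for all $n$. The minimum type is symmetric. So almost every rule is Bayesian. \qed

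\section{Proof of Theorem~\ref{thm:ambiguity}}

Compositions and averages of monotone concave functions are concave, and homogeneity is preserved as well. This gives both ``if'' statements.

Let $\Phi$ be concave. Fix $e$ and $h\in\R^{S_e}$, and put
\[
D_\rho(x)=\rho_e(x+h)+\rho_e(x-h)-2\rho_e(x).
\]
The sum $\sum_{k=1}^nD_\rho(kh)$ telescopes, and is at least $-2\|h\|_\infty$ for every $n$. Hence $\sup_xD_\rho(x)\ge0$. Concavity of $\Phi$, applied to $e[X_s+h_s]_s$ and $e[X_s-h_s]_s$, is the integral hypothesis of Lemma~\ref{lem:local}. So on the support each $\rho_e$ is midpoint concave, and therefore concave. By convex duality, a concave aggregator has the stated variational form.

Suppose that $\Phi$ is also homogeneous. The function $\rho\mapsto2\rho_e(x)-\rho_e(2x)$ is continuous, is nonnegative on the support, and has integral zero. So it vanishes on the support. For such $\rho$, the ratio $\rho_e(tx)/t$ is monotone in $t>0$ and constant along the powers of $2$. It is therefore constant. A concave and homogeneous aggregator is the minimum of $p\cdot x$ over a closed convex set of probability vectors. \qed

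\section{Proof of Theorem~\ref{thm:news}}\label{app:news}

\subsection{News Rules}

\begin{lemma}\label{lem:ode}
The system \eqref{eq:ode} has a unique locally Lipschitz solution. The solution is nondecreasing in $x$, commutes with the addition of constants, and stays in $[\min x,\max x]$.
\end{lemma}

\begin{proof}
For uniqueness, use downward induction on $A$. If two solutions $v$ and $\tilde v$ agree at all strict supersets of $A$, then $(v_A-\tilde v_A)(v_A'-\tilde v_A')\le0$ almost everywhere, because the $u_i$ are nondecreasing. So $v_A=\tilde v_A$.

For existence, let $u_i^n$ be the piecewise linear interpolation of $u_i$ on the grid $\mathbb{Z}/n$. With these functions, \eqref{eq:ode} is a locally Lipschitz differential equation. In it $v_A'$ is nondecreasing in the other coordinates, and constant vectors are stationary. By the comparison theorem for cooperative systems, its solutions $v^n$ have the three stated properties.

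The $v^n$ are uniformly Lipschitz, so a subsequence converges locally uniformly to some $v$. Fix $\tau$ and $\eps>0$, and put $z_i=v_{A\cup\{i\}}(\tau)-v_A(\tau)$. For large $n$ in the subsequence, the slope of $v^n_A$ near $\tau$ lies between $\sum_iu_i(z_i-\eps)$ and $\sum_iu_i(z_i+\eps)$. Hence $v$ solves \eqref{eq:ode}. By uniqueness the whole sequence converges, and the three properties pass to the limit.
\end{proof}

By Lemma~\ref{lem:local}, Axioms~\ref{ax:split} and~\ref{ax:simul} hold if and only if every rule in the support satisfies
\begin{align}
\rho_{I,\sigma+\tau}(x)&=\rho_{I,\sigma}\Big(\big(\rho_{I\setminus A,\tau}((x_{A\cup B})_B)\big)_A\Big),\label{eq:semigroup}\\
\rho_{I\cup J,\tau}\big((x_A+y_B)_{A\cup B}\big)&=\rho_{I,\tau}(x)+\rho_{J,\tau}(y)\qquad\text{for disjoint }I,J.\label{eq:product}
\end{align}
News rules satisfy both identities, by uniqueness in Lemma~\ref{lem:ode}. The first holds because \eqref{eq:ode} is autonomous. The second holds because the sum of a solution for $I$ and a solution for $J$ is a solution for $I\cup J$.

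Suppose that almost every rule is a news rule and that the integrability condition holds. Let $L$ exceed the range of $x$. By \eqref{eq:ode},
\[
\frac{|\rho_{I,\tau}(x)-x_\emptyset|}{\tau}\le\sum_{i\in I}\big(u_i(L)-u_i(-L)\big),
\]
and the right side is integrable. As $\tau\to0$, all limit points of $(\rho_{I,\tau}(x)-x_\emptyset)/\tau$ lie in $\sum_iu_i[x_{\{i\}}-x_\emptyset]$. So for $x$ and $x'$ as in Axiom~\ref{ax:rare},
\[
\liminf_{\tau\to0}\frac{\rho_{I,\tau}(x)-\rho_{I,\tau}(x')}{\tau}\ge0.
\]
Axiom~\ref{ax:rare} now follows from the integrable bound and Fatou's lemma. This proves sufficiency.

\subsection{Necessity}

Assume the three axioms. All rules below lie in the support of $\mu$, and so satisfy \eqref{eq:semigroup} and \eqref{eq:product}.

\medskip\noindent\emph{Step 1: one alarm.}
Let $g^i_\tau(y)=\rho_{\{i\},\tau}(0,y)$ be the value of receiving $y$ if alarm $i$ rings. By \eqref{eq:semigroup},
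\[
g^i_{\sigma+\tau}(y)=g^i_\tau(y)+g^i_\sigma\big(y-g^i_\tau(y)\big).
\]
Since $g^i_\tau(y)$ lies between $0$ and $y$, its absolute value is nondecreasing and subadditive in $\tau$. Thus $|g^i_\tau(y)|\le\lceil\tau/\sigma\rceil\,|g^i_\sigma(y)|$. Letting $\sigma\to0$ shows that
\[
u_i(y)=\lim_{\tau\to0}g^i_\tau(y)/\tau
\]
exists in $[-\infty,\infty]$, and that $|g^i_\tau(y)|\le\tau|u_i(y)|$. The function $u_i$ is nondecreasing and vanishes at $0$.

By Fatou's lemma and the first part of Axiom~\ref{ax:rare}, $\int|u_i(y)|\,\dd\mu<\infty$. So for almost every rule, all the $u_i$ are finite at every integer, and hence everywhere. By dominated convergence, $\Phi_{\{i\},\tau}(0,y)/\tau$ tends to $\bar u_i(y)=\int u_i(y)\,\dd\mu$.

\medskip\noindent\emph{Step 2: coincidences are negligible.}
Let $\mathcal Y$ be a countable dense set of points at which every $\bar u_i$ is continuous. For $y\in\R^I$ define payoffs $x^0(y)_A=\sum_{i\in A}y_i$. By \eqref{eq:product},
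\[
\rho_{I,\tau}(x^0(y))=\sum_{i\in I}g^i_\tau(y_i).
\]
For $y\in\mathcal Y^I$ and an integer $M\ge\sum_i|y_i|$, let $x^\pm(y,M)$ agree with $x^0(y)$ when $|A|\le1$, and equal $\pm M$ otherwise. Then $x^-\le x^0\le x^+$.

Comparing $x^+(y,M)$ with $x^0(y+\eps)$ in Axiom~\ref{ax:rare} gives
\[
\limsup_{\tau\to0}\Phi_{I,\tau}(x^+)/\tau\le\sum_{i\in I}\bar u_i(y_i+\eps).
\]
Letting $\eps\to0$, we find that the nonnegative function $(\rho_{I,\tau}(x^+)-\rho_{I,\tau}(x^0))/\tau$ tends to $0$ in $L^1(\mu)$. The same holds for the difference between $x^0$ and $x^-$. There are countably many triples $(I,y,M)$. So there is a sequence $\tau_n\to0$ such that, for almost every $\rho$ and all these triples,
\begin{equation}\label{eq:generator}
\rho_{I,\tau_n}\big(x^\pm(y,M)\big)/\tau_n\ \longrightarrow\ \sum_{i\in I}u_i(y_i).
\end{equation}

\medskip\noindent\emph{Step 3: the differential equation.}
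Fix a rule that satisfies \eqref{eq:generator} and has finite $u_i$. Fix $I$ and $x$, and let $L=\max x-\min x$. Define $v_A(0)=x_A$ and $v_A(\tau)=\rho_{I\setminus A,\tau}((x_{A\cup B})_B)$. By \eqref{eq:semigroup},
\[
v_A(\tau+\sigma)-v_A(\tau)=\rho_{I\setminus A,\sigma}(z),\qquad\text{where } z_B=v_{A\cup B}(\tau)-v_A(\tau).
\]
We have $|z_B|\le L|B|$. By monotonicity, \eqref{eq:product} and Step 1, the increment is at most $\sigma\sum_i(u_i(L)-u_i(-L))$ in absolute value. So $v_A$ is Lipschitz.

Let $\tau$ be a point where $v_A$ is differentiable. For $i\in I\setminus A$, choose $y_i^-<z_{\{i\}}<y_i^+$ in $\mathcal Y$. For large $M$ we have $x^-(y^-,M)\le z\le x^+(y^+,M)$. Taking $\sigma=\tau_n$ and using \eqref{eq:generator} gives
\[
\sum_{i\in I\setminus A}u_i(y_i^-)\le v_A'(\tau)\le\sum_{i\in I\setminus A}u_i(y_i^+).
\]
Letting $y_i^\pm\to z_{\{i\}}$ shows that $v$ solves \eqref{eq:ode}. Since $\rho_{I,\tau}(x)=v_\emptyset(\tau)$, the rule $\rho$ is the news rule of $(u_i)$. \qed

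\end{document}
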